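\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, mathptmx}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}

\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fd}{{\mathfrak d}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short proof of the linear Riemann--Roch bound on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
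Langer has recently shown that the singular points of a normal surface
contribute at most a constant times the rank to the Riemann--Roch formula
for a reflexive sheaf. We give a short proof of this theorem, with explicit
constants, which is the same in all characteristics. It rests on one
observation: on a fixed normal surface singularity, every reflexive module
of rank at least two maps onto an ideal whose colength is bounded
independently of the module. The theorem then follows by induction on the
rank.
\end{abstract}

\section*{Introduction}

Second Chern classes relative to a resolution of a surface singularity first
appeared in Wahl's paper \cite{Wa}, for bundles of rank two over the complex
numbers. Langer developed them in \cite{La0} and \cite{LaI} into a theory of
Chern classes for reflexive sheaves on normal surfaces. In this theory the
Riemann--Roch formula acquires one extra term for each singular point.
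Namely, by \cite[Theorem 4.4]{LaI}, a reflexive sheaf $\cE$ of rank $r$ on a
normal proper surface $X$ over an algebraically closed field satisfies
\begin{equation}\label{RR}
\chi(X,\cE)=\frac12c_1(\cE).(c_1(\cE)-K_X)-\int_Xc_2(\cE)+r\chi(X,\cO_X)
+\sum_{x\in\Sing X}a(x,\cE),
\end{equation}
where $a(x,\cE)$ is the invariant, defined in Subsection~\ref{definitions},
of the pullback of $\cE$ to the henselization at $x$. An upper bound for
$a(x,\cE)$ linear in $r$, and a lower bound quadratic in $r$, are given in
\cite[Theorem 3.12]{LaI}. Langer conjectured a linear bound on both sides in
\cite[Conjecture 8.2]{La0} and proved it in \cite[Theorem 1.1]{LaII}. The
purpose of this note is to give a simpler proof of that bound (see
Theorem~\ref{local}), and hence of its global form
\cite[Theorem 0.1]{LaII}:

\begin{Theorem}[Langer]\label{main}
To every normal proper surface $X$ over an algebraically closed field one can
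attach a constant $C$ so that the inequality
$$\left|\chi(X,\cE)-\frac12c_1(\cE).(c_1(\cE)-K_X)+\int_Xc_2(\cE)
-r\chi(X,\cO_X)\right|\le Cr$$
holds for all $r$ and all coherent reflexive sheaves $\cE$ of rank $r$ on $X$.
\end{Theorem}

The proof in \cite[Section 1]{LaII} treats two cases by different methods.
In characteristic zero it combines estimates of Harder--Narasimhan slopes on
the exceptional curves, a discriminant bound obtained from complete
intersections in projective bundles, and a limit over a sequence of Kummer
coverings. In positive characteristic it relies on the description of the
relative second Chern class as a limit over Frobenius pullbacks.

We need none of these steps. Let $A$ be the henselian local ring of a
singular point. We show that every reflexive $A$-module $M$ of rank $r\ge2$
fits into an exact sequence
$$0\to M'\to M\to A\to A/I\to0,$$
in which the length $\ell(A/I)$ is at most a constant depending only on $A$.
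The inequality $a(x,M)\ge a(x,M')-\ell(A/I)$ can be read off from the
definitions. So each step down in rank costs a bounded amount, and the rank
one case is elementary.

The tools are classical. The constant is the multiplicity of an ideal whose
elements act on all reflexive modules through free modules. Such ideals come
from the Noether different (see \cite[Chapter 6]{Yo}, \cite[Section 5]{Wang}
and \cite[Section 3]{IT}). The idea of bringing them into this problem is
Langer's: in \cite[Lemma 1.8]{LaII} they control Frobenius pullbacks. The
map $M\to A$ is found by Serre's dimension count for nowhere vanishing
sections (see \cite{At}), which Artin and Verdier \cite{AV} applied to
reflexive modules on rational double points. The new point is the uniform
bound on $\ell(A/I)$ in Proposition~\ref{key}, together with the induction
that it makes possible.

From the theory of Chern classes on normal surfaces we quote only two facts,
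both also used in \cite{LaII}: formula \eqref{RR}, and the fact that
$a(x,\cE)$ is well defined. In particular, we include a proof of the known
upper bound. The coverings of \cite{LaII} are used there for further results,
such as the formulas for tensor products and symmetric powers, and we do not
reprove those.

\medskip

The note has two sections. Section~1 contains the local bound. In Section~2
we deduce Theorem~\ref{main} and check that the order of growth in $r$ cannot
be lowered.

\subsection*{Notation}

All modules are finitely generated, and we identify them with the associated
sheaves. The symbol $\ell$ stands for length, and $e(J)$ for the
Hilbert--Samuel multiplicity of an ideal $J$ primary to the maximal ideal of
a local ring. As in \cite{LaI}, $f^{[*]}$ and $f_{[*]}$ denote the double
duals of pullback and direct image.

\section{The local correction terms}

Throughout this section $S$ is a normal affine surface over an algebraically
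closed field $k$, and $(A,\fm)$ is the henselization of its local ring at a
closed point $x$. We regard $x$ also as the closed point of $X=\Spec A$ and
set $U=X\setminus\{x\}$. A nonzero reflexive $A$-module $M$ has depth $2$, is
locally free on $U$, and equals $H^0(U,M)$.

A \emph{resolution} is a projective birational morphism $f:\tilde X\to X$
from a regular surface such that $f^{-1}(U)\simeq U$ and the reduced closed
fibre $E=\bigcup E_i$ is a simple normal crossing divisor. All closed points
of $\tilde X$ lie on $E$, and the intersection form on divisors supported on
$E$ is negative definite.

\subsection{Relative invariants and the local bound}\label{definitions}

We follow \cite[Section 3]{LaI}. Let $\cF$ be a vector bundle of rank $r$ on
$\tilde X$. Its relative first Chern class $c_1(f,\cF)$ is the $\QQ$-divisor
supported on $E$ that has the same degree as $\cF$ on each $E_i$. To define
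the second one, consider a proper generically finite morphism
$\pi:\tilde Y\to\tilde X$ from a regular surface, together with a filtration
of $\pi^*\cF$ whose quotients $\cL_1,\dots,\cL_r$ are line bundles. Let $L_i$
be the first Chern class of $\cL_i$ relative to the birational part of the
Stein factorization of $f\pi$. Letting these data vary, one sets
\begin{equation}\label{c2}
c_2(f,\cF)=\inf\frac{1}{\deg\pi}\sum_{i<j}L_i.L_j .
\end{equation}
Further, put
$$\chi(f,\cF)=\ell(f_{[*]}\cF/f_*\cF)+\ell(H^1(\tilde X,\cF)),\qquad
p_g=\chi(f,\cO_{\tilde X}),\qquad K_f=c_1(f,\omega_{\tilde X}).$$
The correction term of the reflexive module $M=f_{[*]}\cF$ is
\begin{equation}\label{a}
a(x,M)=\chi(f,\cF)-rp_g+\frac12c_1(f,\cF).(c_1(f,\cF)-K_f)-c_2(f,\cF).
\end{equation}
By \cite[Proposition 3.7]{LaI}, all vector bundles $\cF$ with
$f_{[*]}\cF\simeq M$ give the same value.

The choice of $f$ is immaterial as well. It is enough to see that no term of
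\eqref{a} changes when $\cF$ is pulled back by the blow-up $\sigma$ of a
closed point. For $\chi$ and $p_g$ this follows from
$R\sigma_*\cO=\cO$, and for the term with $c_1$ from the projection formula.
For $c_2$ it holds because every $\pi$ factors through $\sigma$ after blowing
up points of $\tilde Y$, which does not affect the numbers $L_i.L_j$.

Call an $\fm$-primary ideal $J\subset A$ a \emph{uniform annihilator} if, for
every $z\in J$ and every reflexive $A$-module $M$, multiplication by $z$ on
$M$ factors through a free $A$-module of finite rank. Such ideals exist by
Lemma~\ref{annihilator} below.

\begin{Theorem}\label{local}
Fix a resolution $f$ and a uniform annihilator $J$. Every reflexive
$A$-module $M$ of rank $r\ge1$ satisfies
$$\frac12\sum_iE_i^2-p_g-(r-1)\,e(J)\ \le\ a(x,M)\ \le\ -\frac r8K_f^2 .$$
In particular, $|a(x,M)|\le C_xr$, where $C_x$ is the largest of the numbers
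$e(J)$, $p_g-\frac12\sum_iE_i^2$ and $-\frac18K_f^2$.
\end{Theorem}

After two standard lemmas on ideals, we construct the linear form that lowers
the rank. The theorem is proved in Subsection~\ref{proof}.

\subsection{Uniform annihilators and colengths}

The first lemma is the Noether different argument mentioned in the
introduction. We give the proof in our henselian setting.

\begin{Lemma}\label{annihilator}
The ring $A$ has a uniform annihilator.
\end{Lemma}

\begin{proof}
The elements $z\in A$ with the required factorization property form an ideal.
To see that it contains a power of $\fm$, we find such an element outside any
given prime $\fp\ne\fm$.

The closure in $S$ of the image of $\fp$ has positive dimension, so it
contains a smooth closed point $y$ of $S$. Embed $S$ in an affine space. A
general linear projection $S\to\mathbb A^2$ is finite and is injective on the
tangent space at $y$. So it is unramified at $y$, and hence at the image of
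$\fp$. Let $R$ be the henselian local ring of $\mathbb A^2$ at the image of
$x$. Then $A$ is finite over $R$ and $(\Omega_{A/R})_\fp=0$.

Let $\fd$ be the kernel of the multiplication map $\mu:A\otimes_RA\to A$.
Since $\fd/\fd^2=\Omega_{A/R}$, Nakayama's lemma shows that $\fd$ localizes
to zero at $\mu^{-1}(\fp)$. So there is an element $t=\sum b_j\otimes c_j$
with $t\fd=0$ and $z:=\mu(t)\notin\fp$.

A nonzero reflexive $A$-module $M$ has depth $2$, so it is free over the
regular local ring $R$. Thus $A\otimes_RM$ is a free $A$-module, with $A$
acting on the first factor. The map
$$M\to A\otimes_RM,\qquad m\mapsto\sum b_j\otimes c_jm,$$
is $A$-linear, because $t(c\otimes1-1\otimes c)=0$ for all $c\in A$. Its
composite with the natural map $A\otimes_RM\to M$ is multiplication by $z$.
\end{proof}

\begin{Lemma}\label{colength}
Let $I$ and $J$ be ideals of $A$, with $J$ primary to $\fm$. If
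$J\cO_{\tilde X}\subset I\cO_{\tilde X}$ on some resolution $\tilde X$, then
$\ell(A/I)\le e(J)$.
\end{Lemma}

\begin{proof}
We may assume that $I\ne A$. Restricting to $U$, we see that $I$ is
$\fm$-primary. Every valuation ring $V$ between $A$ and its fraction field
has a centre on $\tilde X$, so $JV\subset IV$. Hence $J$ lies in the integral
closure $\overline I=A\cap\bigcap_VIV$ (see \cite[Section 6.8]{HS}). As $k$
is infinite, $I$ has a reduction $Q$ generated by a system of parameters
\cite[Theorem 14.14]{Ma}, and $Q$ is then a reduction of $\overline I$.
Passing to a reduction preserves multiplicity \cite[Theorem 14.13]{Ma}, and
in a Cohen--Macaulay ring the multiplicity of a parameter ideal equals its
colength \cite[Theorem 17.11]{Ma}. Therefore
\[
\ell(A/I)\le\ell(A/Q)=e(Q)=e(\overline I)\le e(J).\qedhere
\]
\end{proof}

\subsection{Lowering the rank}

In this subsection $J$ is a fixed uniform annihilator, while the resolution
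is allowed to depend on the module.

\begin{Proposition}\label{key}
Let $M$ be a reflexive $A$-module of rank $r\ge2$. There exist a resolution
$f:\tilde X\to X$, a vector bundle $\cF$ with $f_*\cF=M$, and a surjection
$\varphi:\cF\to\cO_{\tilde X}$ such that the ideal $I=\varphi(M)\subset A$
satisfies $\ell(A/I)\le e(J)$.
\end{Proposition}

\begin{proof}
Choose generators $\varphi_1,\dots,\varphi_n$ of $M^*$. They define an
embedding $M\subset A^n$, which over $U$ is an inclusion of a subbundle. This
gives a morphism from $U$ to the Grassmannian of $r$-planes in $k^n$. Start
with any resolution and eliminate the indeterminacy of this map by blowing up
closed points. On the resulting resolution $f:\tilde X\to X$, the bundle
$M|_U$ extends to a subbundle $\cF\subset\cO_{\tilde X}^n$.

Since $\cO_{\tilde X}^n/\cF$ is locally free, an element of $A^n$ that lies
in $\cF$ over $U$ does so everywhere. Thus
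$M\subset H^0(\tilde X,\cF)\subset H^0(U,\cF)=M$, that is, $f_*\cF=M$.
Moreover, $\varphi_i$ extends to a map $\cF\to\cO_{\tilde X}$, namely the
$i$-th coordinate. Hence every element of $M^*$ extends to such a map.

For a closed point $y\in E$, the vectors $\lambda\in k^n$ such that
$\sum\lambda_i\varphi_i$ vanishes on the fibre $\cF(y)\subset k^n$ form a
subspace of dimension $n-r$. As $y$ moves along the curve $E$, these
subspaces sweep out a set of dimension at most $n-r+1<n$. For $\lambda$
outside this set, the map $\varphi=\sum\lambda_i\varphi_i:\cF\to\cO_{\tilde X}$
is surjective at every closed point of $\tilde X$, so it is surjective.

Now let $z\in J$. A factorization through a free module provides finitely
many $\psi_j\in M^*$ and $m_j\in M$ such that
$$zs=\sum_j\psi_j(s)\,m_j$$
for all $s\in M$. Both sides define endomorphisms of $\cF$, and these agree
over $U$. So the identity holds for every local section $s$ of $\cF$. Near
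any point of $\tilde X$ we can choose $s$ with $\varphi(s)=1$. Applying
$\varphi$, we get
$$z=\sum_j\psi_j(s)\,\varphi(m_j),$$
where $\varphi(m_j)\in I$. This shows that
$J\cO_{\tilde X}\subset I\cO_{\tilde X}$, and Lemma~\ref{colength} applies.
\end{proof}

\begin{Corollary}\label{step}
For every reflexive $A$-module $M$ of rank $r\ge2$ there is a reflexive
$A$-module $M'$ of rank $r-1$ such that $a(x,M)\ge a(x,M')-e(J)$.
\end{Corollary}

\begin{proof}
Proposition~\ref{key} gives an exact sequence of vector bundles
$$0\to\cF'\to\cF\xrightarrow{\ \varphi\ }\cO_{\tilde X}\to0 .$$
The module $M'=f_*\cF'$ is the kernel of $M\to A$, so it is reflexive of rank
$r-1$. We compare the terms of \eqref{a} for $\cF$ and $\cF'$.

The fibres of $f$ have dimension at most one, so we have an exact sequence
$$0\to A/I\to H^1(\tilde X,\cF')\to H^1(\tilde X,\cF)\to
H^1(\tilde X,\cO_{\tilde X})\to0 .$$
All three bundles have reflexive direct images, and hence
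$$\chi(f,\cF)-rp_g=\chi(f,\cF')-(r-1)p_g-\ell(A/I).$$
Clearly $c_1(f,\cF)=c_1(f,\cF')$. Finally, a filtration of $\pi^*\cF'$ as in
\eqref{c2} extends to a filtration of $\pi^*\cF$ with the additional quotient
$\cL_r=\cO_{\tilde Y}$. Since $L_r=0$, the sum in \eqref{c2} stays the same,
so $c_2(f,\cF)\le c_2(f,\cF')$. Altogether,
\[
a(x,M)\ge a(x,M')-\ell(A/I)\ge a(x,M')-e(J).\qedhere
\]
\end{proof}

\subsection{Proof of the local bound}\label{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We return to the fixed resolution $f$. For a vector bundle $\cF$ with
$f_{[*]}\cF\simeq M$, set $D=\frac1rc_1(f,\cF)-\frac12K_f$. Completing the
square in \eqref{a} gives
\begin{equation}\label{square}
a(x,M)=\bigl(\chi(f,\cF)-rp_g\bigr)+\frac r2D^2-\frac{\Delta(f,\cF)}{2r}
-\frac r8K_f^2,
\end{equation}
where $\Delta(f,\cF)=2rc_2(f,\cF)-(r-1)c_1(f,\cF)^2$.

By Corollary~\ref{step} and induction, it suffices to prove the lower bound
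for $r=1$. Then $\cF$ is a line bundle and $\Delta(f,\cF)=0$. Twisting $\cF$
by an integral divisor supported on $E$ does not change $M$, so we may assume
that $D=\sum d_iE_i$ with $0\le d_i<1$. Since $E_i.E_j\ge0$ for $i\ne j$, we
have $D^2\ge\sum d_i^2E_i^2\ge\sum E_i^2$. As $\chi(f,\cF)\ge0$ and
$K_f^2\le0$, formula \eqref{square} yields
$$a(x,M)\ge\frac12\sum_iE_i^2-p_g .$$

For the upper bound let $r$ be arbitrary and, as in
\cite[Theorem 3.12]{LaI}, take $\cF=f^{[*]}M$. We check that none of the
first three summands in \eqref{square} is positive. We have $D^2\le0$ by
negative definiteness. For a filtration as in \eqref{c2} we have
$\sum L_i=\pi^*c_1(f,\cF)$, so negative definiteness on $\tilde Y$ gives
$$2r\sum_{i<j}L_i.L_j-(r-1)\deg\pi\cdot c_1(f,\cF)^2
=-\sum_{i<j}(L_i-L_j)^2\ge0 .$$
Hence $\Delta(f,\cF)\ge0$.

It remains to show that $\chi(f,\cF)\le rp_g$. Elements of $M$ are sections
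of $\cF$, so $f_*\cF=M$. They generate $\cF$ outside a finite set, because a
torsion free sheaf on $\tilde X$ agrees with its double dual in codimension
one. Pick a closed point outside this set on each $E_i$. Then $r$ general
$k$-linear combinations of generators of $M$ form a basis of $\cF$ at each of
these points. They define an injection $\cO_{\tilde X}^r\to\cF$ whose
cokernel has support containing no $E_i$. This support is finite over $X$,
hence affine, so the cokernel has no $H^1$. Therefore $H^1(\tilde X,\cF)$ is
a quotient of $H^1(\tilde X,\cO_{\tilde X})^r$, and
$\chi(f,\cF)=\ell(H^1(\tilde X,\cF))\le rp_g$.
\end{proof}

\section{The global bound}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{RR}, the quantity to be estimated is the absolute value of the
finite sum $\sum_{x\in\Sing X}a(x,\cE)$. Theorem~\ref{local} shows that we
can take $C=\sum_{x\in\Sing X}C_x$.
\end{proof}

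\begin{Example}
No bound of smaller order in $r$ is possible. Let $X$ be the projective cone
over a smooth conic, with vertex $x$, and let $\cE$ be the direct sum of $r$
copies of the ideal sheaf of a ruling. On the minimal resolution $f$ of the
singularity we have $E^2=-2$, $K_f=0$ and $p_g=0$. Moreover,
$\cF=f^{[*]}\cE$ is the sum of $r$ copies of a line bundle of degree $1$ on
$E$. The last part of the proof of Theorem~\ref{local} gives $\chi(f,\cF)=0$,
and the obvious filtration shows that $\Delta(f,\cF)=0$. Since $D=-E/2$,
formula \eqref{square} gives $a(x,\cE)=-r/4$.
\end{Example}

\end{document}
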